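\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\T}{{\bf T}}
\newcommand{\LL}{{\bf L}}
\newcommand{\e}{{\bf e}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sk}{{\mathfrak S}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\G}{\varGamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Katsurada's conjecture]{Katsurada's conjecture on congruence primes of Duke-Imamoglu-Ikeda lifts}
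\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k>n$ be positive even integers, $f$ a primitive form of weight $2k-n$ for $SL_2(\Z)$, and $I_n(g)$ the associated Duke-Imamoglu-Ikeda lift of degree $n$ and weight $k$. Katsurada conjectured that every prime ideal of residue characteristic $p>2k$ dividing the algebraic part of $L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,{\rm Ad})$ gives a congruence between $I_n(g)$ and a cuspidal eigenform orthogonal to all such lifts. We prove the conjecture in full, including the case of Eisenstein primes, and in the larger range $p>2k-n+1$. We also bound the depth of the congruences from below, and show that the Bernoulli numbers $B_2,\dots,B_n$ give further congruence primes.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's congruence modulo $691$ illustrates a general principle. If a Hecke eigenform is built from a smaller group, then the primes dividing a suitable $L$-value should make it congruent to an eigenform which is not built in this way. Doi, Hida and Ishii [DHI] studied this for the Doi-Naganuma lift, and Brown [Br] and Katsurada [Ka1] for the Saito-Kurokawa lift.

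Let $k>n$ be positive even integers. Let $g$ be a cuspidal Hecke eigenform in the Kohnen plus space of weight $k-n/2+1/2$, let $f\in\Sk_{2k-n}(SL_2(\Z))$ be the corresponding primitive form, and let $I_n(g)$ be the Duke-Imamoglu-Ikeda lift. Write $\LL(\cdots)$ for the algebraic parts of $L$-values, recalled in Section 6. Katsurada [Ka2] proposed the following.

\medskip
{\bf Conjecture A.} {\it Let $\PP$ be a prime ideal not dividing $(2k-1)!$. If $\PP$ divides $\LL(k,f)\prod_{i=1}^{n/2-1}\LL(2i+1,f,{\rm Ad})$, then the Hecke eigenvalues of $I_n(g)$ are congruent, modulo a prime above $\PP$, to those of a cuspidal eigenform orthogonal to all Duke-Imamoglu-Ikeda lifts.}
\medskip

He proved it under three further assumptions [Ka2, Theorem 4.7]. The first is $k\ge 2n+4$. The second is that $\PP$ is prime to an auxiliary product of a zeta value, $n$ critical values of $L(s,f)$, and the central value of a quadratic twist of $f$. The third is that $\PP$ is prime to the congruence number $\eta_f$ of $f$ and to an elementary constant. Brown and Keaton [BK] introduced the Ikeda ideal and bounded the total amount of congruence from below, again subject to conditions on auxiliary $L$-values. Dummigan [Du] explained many of these congruences through Arthur's multiplicity formula. Our main result is as follows.

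\medskip
{\it Conjecture A is true. More precisely, let $\PP$ be any prime ideal of residue characteristic $p>2k-n+1$. Then the sum of the $\PP$-adic depths of the congruences between $I_n(g)$ and the cuspidal eigenforms orthogonal to all lifts is at least the $\PP$-adic order of
$$\LL(k,f)\prod_{i=1}^{n/2-1}\bigl(\eta_f\,\LL(2i+1,f,{\rm Ad})\bigr)\prod_{i=1}^{n/2}\frac{B_{2i}}{2i}$$}
(cf. Theorem 6.2).
\medskip

There is no hypothesis on auxiliary $L$-values, on $\eta_f$, or on the residual Galois representation of $f$, which may be reducible. We do not prove the opposite inequality.

The doubling method used in [Ka2] and [BK] produces a Fourier coefficient of $g$ as a factor, and this is where the central value of a quadratic twist comes from. We instead convolve $I_n(g)$ with a theta series of rank $n+1$, one more than in the method of Andrianov and Kalinin [AK]. The result is a product of $n-1$ twisted $L$-values of $f$ and a convolution of $g$ with a theta series of rank $n+1$. As this rank is at least $3$, there are enough such convolutions to bound the Petersson products of $g$ with all integral forms. The remaining $L$-values are made units by one character of $2$-power conductor.

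Section 2 contains a local identity for the Fourier coefficients of $I_n(g)$. Section 3 treats twisted $L$-values modulo $p$. Sections 4 and 5 treat the convolutions of $g$ and of $I_n(g)$, respectively. In Section 6 we prove the main theorem and give examples.

\medskip
{\bf Notation.} Put $\kappa=k-n/2$, $w=2\kappa$ and $r=k-n\ge2$. Let $\PP$ be a prime ideal of a number field $K$ containing the Hecke fields of weight $w$ and level one. We always assume that its residue characteristic satisfies $p>w+1$. Fix an isomorphism $\C\cong\overline{\Q}_p$ which induces $\PP$ and sends $\pi$ to a unit; this is possible because $\pi$ is transcendental. Let $\ord$ be the resulting extension of $\ord_\PP$ to $\C$, with valuation ring $\OO$ and residue field $\F=\overline{\F}_p$. We write $a\sim b$ if $\ord a=\ord b$. The $q$-adic order on $\Q_q$ is $\nu_q$.

Put $\e(x)=\exp(2\pi\sqrt{-1}x)$, $T[X]={}^tXTX$, $\G^{(n)}=Sp_n(\Z)$ and $J_n=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$. The Fourier coefficients of a modular form $h$ are $c_h(\cdot)$, and $h$ is {\it integral} if they lie in $\OO$. By the $q$-expansion principle [FC, Chapter V], $\G^{(n)}$ preserves integrality in integral weight and level prime to $p$. Petersson products are linear in the first variable and are normalized to be independent of the level. In $L^N$ the Euler factors at the primes dividing $N$ are omitted. Values of Dirichlet series are understood by analytic continuation.

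\section{Fourier coefficients of the Duke-Imamoglu-Ikeda lift}

Put $F=I_n(g)$ and
$$P_q(X)=1-c_f(q)X+q^{w-1}X^2=(1-\alpha_qX)(1-\alpha_q'X).$$
For a positive definite half-integral $T$ of degree $n$, write $(-1)^{n/2}\det(2T)=\dd_T\ff_T^2$ with $\dd_T$ a fundamental discriminant. Let $\HH$ be the hyperbolic plane over $\Z_q$. The local density of $T$ in $\HH^l$ is
$$\frac{(1-q^{-l})\prod_{i=1}^{n/2}(1-q^{2i-2l})}{1-\chi_{\dd_T}(q)q^{n/2-l}}\,F_q(T,q^{-l})$$
with a polynomial $F_q(T,X)$. By definition [Ik],
$$c_F(T)=c_g(|\dd_T|)\prod_qa_q(T),\qquad a_q(T)=\alpha_q^{\nu_q(\ff_T)}F_q(T,q^{k-n-1}\alpha_q^{-1}).$$
The number $a_q(T)$ depends only on the $\Z_q$-class of $T$. Let $\Sk^+$ be the cuspidal plus space of weight $\kappa+1/2$. We use the following known facts ([Ko], and [Ka2, proof of Proposition 4.6] for the last).

\begin{itemize}
\item[(F1)] $I_n$ extends to an injective linear map on $\Sk^+$, and
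$$c_{I_n(h)}(T)=\sum_{a|\ff_T}a^{\kappa-1}\phi(a;T)\,c_h(\det(2T)/a^2)$$
with $\phi(a;T)\in\Z$ and $\phi(1;T)=1$.
\item[(F2)] For a fundamental discriminant $\dd$ with $(-1)^{n/2}\dd>0$, the coefficient $c_g(|\dd|\ff^2)$ is $c_g(|\dd|)$ times the product over $q$ of
$$c_f(q^{\nu})-\chi_\dd(q)q^{\kappa-1}c_f(q^{\nu-1}),\qquad\nu=\nu_q(\ff).$$
If $q\nmid\ff_T$, or if $q$ is odd and $T$ has rank at least $n-1$ modulo $q$, then $a_q(T)$ equals this factor for $(\dd,\ff)=(\dd_T,\ff_T)$.
\item[(F3)] If $T$ is, over $\Z_q$, the sum of $\HH^{n/2-2}$ and the norm form of the maximal order of the division quaternion algebra, then $a_q(T)=c_f(q)-q^{\kappa-1}(q+1)$.
\end{itemize}

Series like the next one were studied by Andrianov and by B\"ocherer [Bo]. What matters here is that the factor $Z_q$ does not depend on $T$.

\begin{lem}\label{local}
Let $q$ be odd, and let $T=T_1\perp(m)$ over $\Z_q$, with $T_1$ unimodular and $m\ne0$. Let $D$ run over the nonsingular matrices in $M_n(\Z_q)$ modulo $GL_n(\Z_q)$ on the right. Then
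$$\sum_Da_q(T[D])X^{\nu_q(\det D)}=Z_q(X)\sum_{a\ge0}a_q(T_1\perp(q^{2a}m))X^a,$$
where
$$Z_q(X)=\frac{(1+q^{k-1}X)\prod_{i=n/2+1}^{n-1}(1-q^{2i+2k-2n-2}X^2)}{\prod_{i=1}^{n-1}P_q(q^iX)}.$$
\end{lem}

\begin{proof}
For a quadratic $\Z_q$-lattice $U$ and a symmetric matrix $B$ of degree $a$, let $A(U,B)$ be the density at $B$ of the Gram matrix of $a$ random vectors of $U$. In the ranks used below it is continuous in $B$, singular $B$ included. For unimodular $U$ we have
\begin{equation}\label{red}
A(U\perp\HH,B\perp(0))=\frac{\delta(U\perp\HH)}{1-q^{a-{\rm rank}\,U}}\,A(U,B).
\end{equation}
Here $\delta$ is the density of primitive isotropic vectors. It equals $(1-q^{-l})(1+q^{1-l})$ for $\HH^l$, and $1-q^{-2l}$ in rank $2l+1$. To see \eqref{red}, write the last vector as $q^ix$ with $x$ primitive isotropic. Such vectors have density $q^{-i\,{\rm rank}\,U}\delta(U\perp\HH)$, the $a$ orthogonality conditions contribute $q^{ia}$, and $x^\perp/\Z_qx\cong U$.

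Fix $l>n+2$ and write $\HH^l=T_1\perp U'$. For $e\ge n$ put $Y=q^{-e}$. We compute $I=A(\HH^{l+e-n}\perp(-T),0_e)$ in two ways. A given sublattice of $\Z_q^n$ of index $q^\nu$ is the span of $e$ random vectors with probability $Y^\nu\prod_{i=0}^{n-1}(1-q^iY)$. Integrating over the components in $-T$ and applying \eqref{red} $e-n$ times gives
\begin{multline*}
I=\prod_{i=0}^{n-1}(1-q^iY)\prod_{j=1}^{e-n}\frac{(1-q^{-l-j})(1+q^{1-l-j})}{1-q^{n+1-2l-j}}\\
\times\sum_DA(\HH^l,T[D])Y^{\nu_q(\det D)}.
\end{multline*}
On the other hand $\HH^{l+e-n}\perp(-T_1)\cong U'\perp\HH^{e-1}$. Integrating over the components in $(-m)$ gives
$$I=(1-Y)\prod_{j=1}^{e-1}\frac{1-q^{n-2l-2j}}{1-q^{n+1-2l-j}}\sum_{a\ge0}A(U',q^{2a}m)Y^a.$$
Moreover $A(\HH^l,T_1\perp(m'))=A(\HH^l,T_1)A(U',m')$. With $x=q^{-l}$ we obtain
\begin{multline*}
\sum_DF_q(T[D],x)Y^{\nu_q(\det D)}\\
=\frac{(1+q^nxY)\prod_{i=n/2+1}^{n-1}(1-q^{2i}x^2Y^2)}{\prod_{i=1}^{n-1}(1-q^iY)(1-q^{n+1+i}x^2Y)}\sum_{a\ge0}F_q(T_1\perp(q^{2a}m),x)Y^a
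\end{multline*}
up to a factor independent of $e$. Letting $e\to\infty$ shows that this factor is $1$. As $e$ and $l$ vary, the equality becomes an identity in $\Q[x][[Y]]$. Now put $x=q^{k-n-1}\alpha_q^{-1}$ and $Y=\alpha_qX$.
\end{proof}

\section{Special values of twisted $L$-functions modulo $p$}

We first choose an auxiliary prime.

\begin{lem}\label{ell}
There is a prime $\ell>3$ with $\ell\equiv3\bmod4$ and $\ell\not\equiv0,\pm1\bmod p$ such that both numbers $c_f(\ell)\pm\ell^{\kappa-1}(\ell+1)$ are units.
\end{lem}

\begin{proof}
Let $\bar\rho$ be the residual representation of $f$ and $\omega$ the mod $p$ cyclotomic character. The last condition says that the ratio of the eigenvalues of $\bar\rho({\rm Frob}_\ell)$ is not $\ell^{\pm1}$. Take $\sigma$ in the inertia group at $p$ such that $\omega(\sigma)$ has order $p-1$. By the theorems of Deligne and Fontaine [Ed, Theorems 2.5 and 2.6], the ratio of the eigenvalues of $\bar\rho(\sigma)$ either is $\omega(\sigma)^{\pm(w-1)}$ or has order dividing $p+1$. Since $2<w<p-1$, it is not $\omega(\sigma)^{\pm1}$. The field cut out by $\bar\rho\oplus\omega$ is unramified at $2$, hence linearly disjoint from $\Q(\sqrt{-1})$. Chebotarev's theorem gives $\ell$.
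\end{proof}

Fix $\ell$. Put $K_0=\Q(\sqrt{-\ell})$ and $\chi_0=(\frac{\cdot}{\ell})$. A positive integer is {\it admissible} if it divides a power of $2\ell$. A congruence subgroup of admissible level has index prime to $p$ in $SL_2(\Z)$. So restriction in cohomology over $\F$ between such groups is injective.

Let $3\le b<p$, and let $\V$ be the module of polynomials in $z$ of degree at most $b-2$. For a group of admissible level we consider modular symbols $\{x,y\}\mapsto\varphi\{x,y\}\in\V^\vee$. The classes of the cocycles $\gamma\mapsto\varphi\{\gamma\infty,\infty\}$ form the parabolic cohomology. For $\G_1(N_1)$ and coefficient ring $\OO$ we denote it by $H$. This module is free, and $H\otimes\F$ is the parabolic cohomology over $\F$ (see [Hi]).

The involution sending $\varphi$ to the symbol $\varphi\{-x,-y\}(P(-z))$, $P\in\V$, gives $H=H^+\oplus H^-$. For a cusp form $h$ of weight $b$, let $\delta^\pm h$ be the components of the symbol $\int_x^yh(z)P(z)dz$.

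For $2\le j\le b-1$ and a primitive character $\chi$ of conductor $M>1$ prime to $p$, put
$$e_{\chi,j}(\varphi)=\sum_{a\bmod M}\bar\chi(a)\,\varphi\{a/M,\infty\}\bigl((z-a/M)^{j-1}\bigr).$$
This depends only on the class of $\varphi$. Indeed, for a symbol with trivial class, $\varphi\{x,\infty\}(P)$ is a fixed multiple of the coefficient of $z^{b-2}$ in $P$ plus a multiple of $P(x)$. By Mellin transformation,
\begin{equation}\label{mellin}
e_{\chi,j}(\delta^\varepsilon h)\sim L(j,h,\chi)\qquad\text{for }\varepsilon=\chi(-1)(-1)^{j-1},
\end{equation}
with a unit independent of $h$. The cup product twisted by the Fricke operator $W$ is a pairing $[\ ,\ ]:H\times H\to\OO$ for which the Hecke operators are self-adjoint. If $u$ has real Fourier coefficients, then
\begin{equation}\label{cup}
[\delta^\varepsilon(h|W),\delta^{-\varepsilon}u]\sim\langle h,u\rangle\qquad(\varepsilon=\pm).
\end{equation}

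Call a set of positive integers {\it large} if its intersection with every infinite arithmetic progression contains an infinite arithmetic progression. Translates and finite intersections of large sets are large.

The non-vanishing modulo $p$ of cyclotomic twists is studied in [KS] and [CD]. We include a proof of the version we need, which concerns classes that need not be eigenclasses. The trace argument in it goes back to Washington [Wa], and the use of Dirichlet's theorem comes from the congruence subgroup problem [Se].

\begin{lem}\label{nonvan}
Let $N_1$ be admissible and $2\le j\le b-1$. Let $\varphi\in H\otimes\F$ be nonzero of sign $(-1)^{j-1}$. Assume that $N_1=1$, or that $N_1$ is even and $U_2\varphi=0$. Then, for all $\mu$ in a large set, $e_{\chi,j}(\varphi)\ne0$ for every even primitive character $\chi$ modulo $2^\mu$.
\end{lem}

\begin{proof}
Represent the class by a symbol $\varphi$ of the same sign over a finite field $\F_0$ containing $\sqrt{-1}$. Put $s=\nu_2(\#\F_0^\times)$, $R_0=4^sN_1$ and $R=pR_0$. Let $R'$ be the odd part of $R$, and put $\tau_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We use the following remark.

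\smallskip
$(*)$ {\it A symbol $\varphi'$ for $\G(R_0)$ has trivial class if $\varphi'\{\gamma\infty,\infty\}(z^{j-1})=0$ for all $\gamma\in\G(R)$.}
\smallskip

Indeed, on $\G(R)$ the cocycle is a $\G(R_0)$-equivariant homomorphism. It vanishes because $\V\otimes\F$ is irreducible under $SL_2(\F_p)$. The cocycle therefore factors through $SL_2(\F_p)$, and it vanishes on the Sylow $p$-subgroup generated by $\tau_{R_0}$.

{\it Step 1: the class of $\varphi-\varphi|\tau_{1/2}$ is nonzero.} If $U_2\varphi=0$, it is the class of $2\varphi$. If $N_1=1$, we use Ihara's argument. The group $SL_2(\Z[1/2])$ is generated by $SL_2(\Z)$ and $\tau_{1/2}$, and it is the amalgam of $SL_2(\Z)$ and a conjugate over $\G_0(2)$. A class fixed by $\tau_{1/2}$ is fixed by both factors, so it comes from both, and it extends to the amalgam. By the congruence subgroup property [Se], the homomorphism which it defines on $\G(p)$ kills a congruence subgroup. It also kills the parabolic elements, so it is zero by the theorem of Fricke and Wohlfahrt. This contradicts $(*)$.

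{\it Step 2: reduction to single cusps.} For a primitive $2^s$-th root of unity $\zeta$, put $\varphi_\zeta=\sum_{t\bmod2^s}\zeta^t\varphi|\tau_{t/2^s}$. This is a symbol for $\G(R_0)$. The sum of the $\varphi_\zeta$ is $2^{s-1}(\varphi-\varphi|\tau_{1/2})$, so we can fix $\zeta$ such that $\varphi_\zeta$ has nonzero class. The function $\Psi(x)=\varphi_\zeta\{x,\infty\}(z^{j-1})$ satisfies
\begin{equation}\label{psi}
\Psi(\gamma x)=\Psi(x)+\Psi(\gamma\infty)\quad(\gamma\in\G(R)),\qquad\Psi(x+R'/2)=-\Psi(x).
\end{equation}
It is thus invariant under the parabolic elements of $\G(R)$. In particular, for coprime $x,y$, the value $\Psi(x/y)$ depends only on $x$ and on $y\bmod Rx$.

Represent each odd class modulo $2^s$ by an integer $c$ divisible by $p$ and prime to $R_0$. Let $\mathcal M_c$ be the set of $\mu\ge\nu_2(R)$ such that $\Psi(a/2^\mu)\ne0$ for some $a\equiv c\bmod R$.

Suppose that $e_{\chi,j}(\varphi)=0$ with $\chi$ even and primitive modulo $2^\mu$, where $\mu\ge\nu_2(R)$. The function $\Psi_0(x)=\varphi\{x,\infty\}((z-x)^{j-1})$ is even. Hence, for every odd $a$,
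$$\sum_{a'\bmod 2^\mu,\ a'\equiv1\bmod4}\bar\chi(a')\Psi_0(aa'/2^\mu)=0.$$
Take the trace from $\F_0(\chi)$ to $\F_0$. The degree is a power of $2$, and a root of unity of $2$-power order outside $\F_0$ has trace zero. So only the terms with $a'=1+2^{\mu-s}t$ remain. There is $c$ with $\bar\chi(1+2^{\mu-s}t)=\zeta^{ct}$. For $a\equiv c\bmod R$ we obtain
$$0=\sum_{t\bmod 2^s}\zeta^t\Psi_0(a/2^\mu+t/2^s)=\Psi(a/2^\mu),$$
where the second equality uses $p\mid a$. Thus $\mu\notin\mathcal M_c$. It remains to show that each $\mathcal M_c$ is large.

{\it Step 3.} The value $\Psi(a/2^\mu)$ is periodic in $\mu\ge\nu_2(R)$. So it suffices to show that $\mathcal M_c$ meets every progression. Suppose that it misses $\{\mu_0+iM:i\ge0\}$. We may assume that $\mu_0\ge\nu_2(R)$ and that $\beta=2^M\equiv1\bmod pR'$.

Let $\gamma\in\G(R)$ have first column ${}^t(x,y)$. For $a\equiv c\bmod R$ put ${}^t(x',y')=\gamma\,{}^t(a,2^{\mu_0})$. Choose $\gamma_i\in\G(R)$ with first column ${}^t(x,\beta^iy)$. Comparing determinants and reducing modulo $R$, we find
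$$\gamma_i^{-1}\,{}^t(x',\beta^iy')={}^t(a_i,2^{\mu_0+iM}),\qquad a_i\equiv c\bmod R.$$
Hence \eqref{psi} gives
$$\Psi(x/\beta^iy)=\Psi(x'/\beta^iy')\qquad(i\ge0).$$
As $a$ varies, $x'/p$ runs over an invertible residue class modulo $R_0x$. If $x'=\pm pq$ with a prime $q\nmid R$, the right-hand side has period $q-1$ in $i$. Let $d$ be $4$ or an odd prime. By Dirichlet's theorem and the freedom of sign, we can choose $q\not\equiv1\bmod d$. So the least period of the left-hand side divides $2$.

We have shown that $\Psi(\xi/\beta^{2i})=\Psi(\xi)$ for all $\xi\in\G(R)\infty$ and $i\ge0$. For large $i$ the number $\beta^{2i}R'/2$ is a multiple of $R$, and so
$$\Psi(\xi)=\Psi(\xi+\beta^{2i}R'/2)=\Psi(\xi/\beta^{2i}+R'/2)=-\Psi(\xi).$$
Thus $\Psi$ vanishes on $\G(R)\infty$. By $(*)$ this contradicts the choice of $\zeta$.
\end{proof}

Let $S$ be the module of integral cusp forms of weight $b$ for $\G_1(N_1)$, and $\T$ its full Hecke algebra over $\OO$. The pairing $(t,h)\mapsto c_{th}(1)$ between $\T$ and $S$ is perfect. A nonzero cusp form modulo $p$ of weight $b<p$ has a nonzero coefficient of index prime to $p$ [Kz]. Hence $\T$ is spanned by the $T_m$ with $p\nmid m$.

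The next lemma is Mazur's multiplicity one argument. We need it for one sign only, and in that form it also applies to Eisenstein ideals.

\begin{lem}\label{mult}
Let $N_1$ be admissible and $\m$ a maximal ideal of $\T$. There are a sign $\varepsilon$ and an element $\Omega\in(\T_\m\otimes\C)^\times$ such that $\Omega^{-1}\delta^\varepsilon$ maps $S_\m$ isomorphically onto $H_\m^\varepsilon$.
\end{lem}

\begin{proof}
We use the comparison theorem of Faltings and Jordan [FJ, \S1]. Since $p\nmid N_1$ and $b<p$, the Galois module $H\otimes\F$ is Fontaine-Laffaille at $p$, and the graded piece of degree $b-1$ of its filtered module is $S\otimes\F$. This is compatible with the Hecke operators prime to $p$. (Small levels are covered by taking invariants under a group of order prime to $p$.)

The passage to this graded piece is an exact functor, and $(S\otimes\F)[\m]$ is one-dimensional. So some irreducible constituent of $(H\otimes\F)[\m]$ occurs exactly once. Every constituent is a constituent of the odd two-dimensional residual representation attached to $\m$. If that representation is irreducible, both sign components of $(H\otimes\F)[\m]$ have dimension one. If it is reducible, its two characters have opposite signs at complex conjugation, so at least one component has dimension one.

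Let $\varepsilon$ be the sign of such a component. By Nakayama's lemma the $\OO$-dual of $H_\m^\varepsilon$ is cyclic over $\T_\m$. It is also faithful, so $H_\m^\varepsilon\cong\T_\m^\vee\cong S_\m$. Over $\C$ these modules are free of rank one. Hence this isomorphism differs from $\delta^\varepsilon$ by an invertible element of $\T_\m\otimes\C$.
\end{proof}

For a Fourier series $h=\sum c_h(m)\e(mz)$, let $h^\flat$ be the part with $m$ odd and $\chi_0(m)=1$. Let $\rho(m)$ be the number of integral ideals of $K_0$ of norm $m$.

\begin{prop}\label{integralwt}
Let $N_1$ be admissible and divisible by $2\ell$. Let $u=u^\flat\in\Sk_{r+1}(\G_0(N_1),\chi_0)$ have real Fourier coefficients, and let $h\in\Sk_{r+1}(\G_1(N_1))$ be integral. There are a finite set $\Sigma$ of primes $q\nmid2p$ split in $K_0$ and a large set $\mathcal M$ with the following property. Put $N=2\ell\prod_{q\in\Sigma}q$. For $\mu\in\mathcal M$ and every even primitive $\psi$ modulo $2^\mu$, there is an integer $m_0\ge1$ composed of primes in $\Sigma$ such that
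$$\ord\Bigl(L^N(r,\psi^2)\sum_{(m,N)=1}\psi(m)\rho(m)c_u(m_0m)m^{-s}\Big|_{s=r}\Bigr)\le\ord\langle h,u\rangle.$$
\end{prop}

\begin{proof}
We may assume $\langle h,u\rangle\ne0$. Let $\T_0$ be the $\OO$-algebra generated on $\Sk_{r+1}(\G_0(N_1),\chi_0)$ by the $T_q$ with $q\nmid2p$ split in $K_0$. Choose $\Sigma$ so that the $T_{m_0}$ span $\T_0$.

By Chebotarev's theorem, $\T_0$ contains the trace of each element of ${\rm Gal}(\overline\Q/K_0)$ in the Galois representation attached to this space. We have
$$\tr\sigma\,\tr\sigma'=\tr(\sigma\sigma')+\det\sigma'\,\tr(\sigma\sigma'^{-1}).$$
So $\T_0$ contains $T_qT_{q'}$ for inert primes $q,q'\nmid2p$. Therefore
\begin{equation}\label{split}
T_m\in\T_0\quad\text{if }(m,2p)=1\text{ and }\chi_0(m)=1.
\end{equation}

The form $h|W$ is integral. By \eqref{cup} there is a maximal ideal $\m$ of $\T$ such that
$$\ord[\delta^\pm(h|W)_\m,\delta^\mp u_\m]\le\ord\langle h,u\rangle;$$
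the two choices of sign give the same pairing up to sign. Since $U_2$ and $U_\ell$ kill $u$, they lie in $\m$. Take $\varepsilon$ and $\Omega$ from Lemma \ref{mult}. The pairing is integral and $\Omega$ is self-adjoint. Hence
$$\delta^{-\varepsilon}(\Omega u_\m)=cy,\qquad\ord c\le\ord\langle h,u\rangle,$$
with $c\in\C$ and a class $y\in H^{-\varepsilon}$ whose reduction $\bar y$ is nonzero. Let $\bar x$ span $(H^\varepsilon\otimes\F)[\m]$. Both $\bar x$ and $\bar y$ are killed by $U_2$ and $U_\ell$.

Put $\psi^-=\psi$ and $\psi^+=\psi\chi_0$. We claim that, for $\mu$ in a large set and all $\psi$,
\begin{equation}\label{two}
e_{\psi^\varepsilon,r}(\bar x)\ne0,\qquad e_{\psi^{-\varepsilon},r}(\bar y)\ne0.
\end{equation}
For the class of sign $-$ this is Lemma \ref{nonvan}. For the class $\varphi$ of sign $+$, apply that lemma to the twist $\sum_{a\bmod\ell}\chi_0(a)\varphi|\tau_{a/\ell}$. The twist has sign $-$ and is killed by $U_2$. It is nonzero, since twisting twice gives $-\ell\varphi$ when $U_\ell\varphi=0$.

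Let $\mathcal L^\pm\in\T\otimes\C$ be the value at $s=r$ of $\sum_m\psi^\pm(m)T_mm^{-s}$. By \eqref{mellin}, the functional on $S_\m$ given by $\Omega^{-1}\mathcal L^\varepsilon_\m$ is a unit times $e_{\psi^\varepsilon,r}\circ\Omega^{-1}\delta^\varepsilon$. It is $\OO$-valued, and by \eqref{two} it is nonzero on $(S\otimes\F)[\m]$. Thus $\Omega^{-1}\mathcal L^\varepsilon_\m\in\T_\m^\times$. By \eqref{mellin} and \eqref{two} again, the first Fourier coefficient of $\mathcal L^{-\varepsilon}\Omega u_\m$ has order $\ord c$.

Let $u_*$ be obtained from $\mathcal L^+\mathcal L^-u$ by removing the Euler factors at $\Sigma$. These factors are units of $\T$ once $\mu$ is big enough, because the order of $\psi(q)$ in $\F^\times$ tends to infinity with $\mu$. It follows that $\ord c_{tu_*}(1)\le\ord\langle h,u\rangle$ for some $t\in\T$. Hence $\ord c_{u_*}(m)\le\ord\langle h,u\rangle$ for some $m$ prime to $p$.

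By Rankin's identity, $u_*$ is the value at $s=r$ of
$$L^N(2s-r,\psi^2)\sum_{(a,N)=1}\psi(a)\rho(a)a^{-s}\,T_au.$$
Only $a$ with $\chi_0(a)=1$ occur, so $u_*=u_*^\flat$. Thus our $m$ is odd and $\chi_0(m)=1$. By \eqref{split} we may replace $m$ by some $m_0$. The coefficient $c_{u_*}(m_0)$ is the number in the statement.
\end{proof}

\section{Convolutions of half-integral weight forms with theta series}

Put $\theta(z)=\sum_{x\in\Z}\e(x^2z)$.

\begin{lem}\label{flat}
Let $h\in\Sk^+$, and assume that $I_n(h)$ is integral. Then there is an integral $h'\in\Sk^+$ with $\langle h'^\flat,g^\flat\rangle\sim\langle h,g\rangle$.
\end{lem}

\begin{proof}
Let $\phi$ be a cusp form of weight $\kappa+1/2$ for $\G_0(M)$, where $M=4$ or $16$. For $e=\pm1$ let $\phi^{(e)}$ be its part with $\chi_0(m)=e$. The double coset of $T(\ell^2)$ has degree $\ell^2+\ell$. For $\ell\nmid a$ it contains the translation by $a/\ell$, with multiplier $\pm\sqrt{-1}\chi_0(a)$ and a sign independent of $a$ [Sh1, proof of Theorem 1.7]. So the average of $\phi(z+a/\ell)$ over $\G_0(M)$ is
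$$\pm\sqrt{-1}\,\chi_0(a)\,\frac{\ell^{3/2-\kappa}}{\ell^2+\ell}\,\phi|T(\ell^2).$$
Writing $\phi^{(e)}$ in terms of translations, we see that its average is
\begin{equation}\label{av}
\frac{\ell-1}{2\ell(\ell+1)}\,\phi\big|\bigl(\ell+1\pm e\,\ell^{1-\kappa}T(\ell^2)\bigr).
\end{equation}
By Lemma \ref{ell}, $\langle\phi^{(e)},g\rangle\sim\langle\phi,g\rangle$.

Every fundamental discriminant $\dd\ne1$ with $(-1)^{n/2}\dd>0$ equals $\dd_T$ for some $T$ with $\ff_T=1$ [Ka2, Lemma 4.5]. Applying (F1) to the sublattices of $T$ and using induction on the index, we get $c_h(m)\in\OO$ for all non-squares $m$. So $h^{(-1)}$ is integral. Let $h'$ be its average over $\G_0(4)$. This form is integral, as one sees by multiplying by a power of $\theta$ and using the $q$-expansion principle. By \eqref{av} it lies in $\Sk^+$, and $\langle h',g\rangle\sim\langle h,g\rangle$.

Write $h'(z)=h_0(4z)+h_1(4z)$ according to the parity of the index, and likewise for $g$. In the plus space one has $h_0(-1/z)=cz^{\kappa+1/2}(h_0+h_1)(z)$ with a constant satisfying $|c|^2=1/2$ (see [KZ]). Hence $\langle h_0,g_0\rangle=\frac12\langle h_0+h_1,g_0+g_1\rangle$. Since the even and odd parts are orthogonal, $\phi=h_1(4z)$ satisfies $\langle\phi,g\rangle=\frac12\langle h',g\rangle$. Finally $h'^\flat=\phi^{(1)}$, and $\flat$ is an orthogonal projection.
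\end{proof}

The next lemma is the base-point-free pencil trick; compare [KM] for its use with modular forms.

\begin{lem}\label{pencil}
Let $t$ be admissible and $i\ge7$. Every integral cusp form of weight $i/2$ for $\G_1(N_1)$, with $N_1$ admissible and $64t\mid N_1$, can be written as $\theta(tz)h_1+\theta(4tz)h_2$. Here $h_1,h_2$ are integral cusp forms of weight $(i-1)/2$ for $\G_1(N_1)$.
\end{lem}

\begin{proof}
Let $X=X_1(N_1)$ over $\OO$. It is smooth and proper, and its cuspidal divisor $C$ is a disjoint union of sections. The weight one forms $\theta(tz)^2$ and $\theta(4tz)^2$ are nonzero modulo $p$. Their divisors are $2D_1$ and $2D_2$, with $D_1,D_2$ supported on $C$. These are linearly equivalent through $\theta(4tz)/\theta(tz)$. They are disjoint, because $\theta$ vanishes exactly at the cusps with denominator $\equiv2\bmod4$.

The integral cusp forms of weight $i/2$ are the elements of $\theta(tz)^iH^0(X,\mathcal E)$, where $\mathcal E=\OO_X(iD_1-C)$. Consider the exact sequence
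$$0\to\mathcal E(-D_1-D_2)\to\mathcal E(-D_1)\oplus\mathcal E(-D_2)\to\mathcal E\to0.$$
The canonical class is $4D_1-C$, and $i-2>4$. So the first sheaf has no $H^1$, and the last map is surjective on global sections.
\end{proof}

By a {\it theta datum} we mean a tuple $(\Lambda,Q,N,\chi,\Phi)$ as follows.
\begin{itemize}
\item[(a)] $\Lambda$ is a lattice of rank $n+1$ with a positive definite $\Z$-valued quadratic form $Q$. Its determinant, for the bilinear form with $(v,v)=Q(v)$, is a rational square and a unit at all $q\nmid2\ell$.
\item[(b)] $N$ is a multiple of $2\ell$ prime to $p$, and $\chi$ is an even character modulo $N$ with $\chi^2\ne1$.
\item[(c)] $\Phi:\Lambda/N\Lambda\to\OO$ satisfies $\Phi(av)=\chi(a)\Phi(v)$ for all $a\in\Z$. In particular $\Phi$ vanishes on $q\Lambda$ for $q\mid N$.
\item[(d)] If $\Phi(v)\ne0$, then $Q(v)$ is prime to $2\ell$, and $v^\perp\otimes\Q_2$ has Witt index at least $n/2-1$.
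\end{itemize}
We may always replace $N$ by a power of itself. Put $\lambda=\kappa-1/2$ and
$$R(s,\Phi)=\sum_{0\ne v\in\Lambda}\Phi(v)c_g(Q(v))Q(v)^{-s}.$$

Let $E_r$ be the value at $s=0$ of
$$\sum_{\gamma\in\G_\infty\backslash\G_0(N)}\chi(d)(cz+d)^{-r}\,{\rm Im}(\gamma z)^s.$$
As $r\ge2$ and $\chi\ne1$, it is holomorphic and vanishes at the cusps not equivalent to $\infty$. Let $B$ be a cusp form of weight $l$ for $\G_0(N)$ with real coefficients. Let $A$ be a form such that $AE_r$ has the weight and character of $B$. Unfolding gives
\begin{equation}\label{rs}
[SL_2(\Z):\G_0(N)]\,\langle AE_r,B\rangle=\frac{\Gamma(l-1)}{(4\pi)^{l-1}}\sum_{m\ge1}c_A(m)c_B(m)m^{-s}\Big|_{s=l-1}.
\end{equation}
In particular $R(s,\Phi)$ is holomorphic at $s=\lambda$.

Define periods $\Omega_f^\pm$ by requiring that $\delta^\pm f/\Omega_f^\pm$ lie in $H$ (of level one and weight $w$) and have nonzero reduction. Up to units of $\OO$, these are the Eichler-Shimura periods used in [Ka2].

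\begin{prop}\label{elliptic}
Let $h\in\Sk^+$, and assume that $I_n(h)$ is integral. There is a theta datum such that
$$\ord\bigl(L^N(r,\chi)R(\lambda,\Phi)\bigr)\le\ord\langle h,g\rangle$$
and
$$\prod_{j=w-n}^{w-2}L^N(j,f,\chi)\sim\Omega_f^-(\Omega_f^+\Omega_f^-)^{n/2-1}.$$
\end{prop}

\begin{proof}
Choose $e\in\{1,3\}$ so that the form $\ell1_e\perp1_{n-1-e}$ has Witt index $n/2-1$ over $\Q_2$. For $n=2$ take $e=1$. For $n\ge4$ the two candidates have the same determinant modulo squares and opposite Hasse invariants, so one of them is split.

Take $h'$ from Lemma \ref{flat}. Apply Lemma \ref{pencil} $n-1$ times, starting from $h'^\flat$. Use $t=16\ell^3$ in $e$ of the steps and $t=16\ell^2$ in the others. The last step starts from weight $r+3/2\ge7/2$. We obtain $h'^\flat$ as a sum of products $\theta_1h_1$. Here $\theta_1=\prod_{i=1}^{n-1}\theta(t_iz)$, each $t_i$ is the corresponding $t$ or $4t$, and $h_1$ is an integral cusp form of weight $r+1$ and admissible level $N_1$. For one of these products,
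$$\ord\langle\theta_1h_1,g^\flat\rangle\le\ord\langle h,g\rangle.$$

Define $u\in\Sk_{r+1}(\G_1(N_1))$ by
\begin{equation}\label{adj}
\langle\phi,u\rangle=\langle\theta_1\phi,g^\flat\rangle.
\end{equation}
By averaging, this holds for cusp forms $\phi$ of any level. The form $u$ has real coefficients. It has character $\chi_0$, because $r$ is even and $\ell\prod t_i$ is a square. Since $2\ell\mid t_i$, multiplication by $\theta_1$ commutes with $\flat$, and so $u=u^\flat$.

Apply Proposition \ref{integralwt} to $u$ and $h_1$. Apply also Lemma \ref{nonvan} to the reductions of $\delta^\pm f/\Omega_f^\pm$, for each $j$ with $w-n\le j\le w-2$. We can choose $\mu$ as big as we like such that $\mu\in\mathcal M$ and $\mu-1$ lies in all the large sets for $f$. Take an even primitive $\psi$ modulo $2^\mu$ and the corresponding $m_0$, and put $\chi=\psi^2$. Its conductor is $2^{\mu-1}$. For big $\mu$ the factors $P_q(\chi(q)q^{-j})$ with $q\in\Sigma\cup\{\ell\}$ are units. Of our $j$, exactly $n/2$ are even and $n/2-1$ are odd. So \eqref{mellin} gives the second assertion.

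Replace $N$ by a high power, regard $\chi$ modulo $N$, and put
$$\theta_2=\sum_{(m,N)=1}\psi(m)\rho(m)\e(m_0mz).$$
This has weight one and character $\chi\chi_0$, and it vanishes at $\infty$. So $\theta_2E_r$ is a cusp form. Use it as $\phi$ in \eqref{adj} and apply \eqref{rs} to both sides. The index cancels and the gamma factors are units. Since $\theta_1\theta_2=(\theta_1\theta_2)^\flat$, Proposition \ref{integralwt} gives
\begin{equation}\label{small}
\ord\Bigl(L^N(r,\chi)\sum_mc_{\theta_1\theta_2}(m)c_g(m)m^{-s}\Big|_{s=\lambda}\Bigr)\le\ord\langle h,g\rangle.
\end{equation}

It remains to split $\theta_2$ into ideal classes. Choose an integral ideal $\mathfrak a$ of norm $m_0$ which is divisible by no rational prime. Let $\cc$ run over representatives of the ideal classes of $K_0$. For $x\in\cc$ let $Q_\cc(x)$ be the norm of $x\cc^{-1}$. Put $\Phi_\cc(x)=\psi(Q_\cc(x)/m_0)$ if $x\in\mathfrak a\cc$ and $Q_\cc(x)/m_0$ is prime to $N$, and $\Phi_\cc(x)=0$ otherwise. Then
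$$2\theta_2=\sum_\cc\sum_{x\in\cc}\Phi_\cc(x)\e(Q_\cc(x)z).$$
For each $\cc$ put
$$\Lambda=\Z^{n-1}\oplus\cc,\qquad Q(y,x)=\sum t_iy_i^2+Q_\cc(x),\qquad\Phi(y,x)=\Phi_\cc(x).$$
Conditions (a), (b) and (c) hold by construction. Let $v=(y,x)$ with $\Phi(v)\ne0$. Then $Q(v)\equiv Q_\cc(x)\bmod8\ell$, and this number is prime to $2\ell$. By Witt's theorem $v^\perp\cong(0,x)^\perp$ over $\Q_2$, and the latter space contains $\ell1_e\perp1_{n-1-e}$. This proves (d). By \eqref{small}, one of these data satisfies the first assertion.
\end{proof}

\section{Convolutions of the Duke-Imamoglu-Ikeda lift with theta series}

Note that $\lambda=k-(n+1)/2$. Let $4\mid N$ and $p\nmid N$, and let $\chi$ be an even character modulo $N$ with $\chi^2\ne1$. Let $J(\gamma,Z)$ be the standard theta factor of automorphy of weight $1/2$. Put
$$E(Z,s)=\sum_{\gamma\in\G^{(n)}_\infty\backslash\G_0^{(n)}(N)}\chi(\det D_\gamma)J(\gamma,Z)^{-2\lambda}\det{\rm Im}(\gamma Z)^s$$
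and
$$\mathcal N(s)=\prod_{i=n/2+1}^nL^N(4s+2k-2i,\chi^2).$$
Here $C_\gamma,D_\gamma$ denote the lower blocks of $\gamma$. Since $2k-2n\ge4$, we have $\mathcal N(0)\ne0$. Call $\gamma\in\G^{(n)}$ {\it transversal} if $\det C_{\delta\gamma}\ne0$ for every $q\mid N$ and every $\delta\in Sp_n(\Z_q)$ with $C_\delta\equiv0\bmod N$. For example, $J_n$ is transversal.

\begin{lem}\label{eis}
$E(Z,s)$ is regular at $s=0$, and $E=E(Z,0)$ is a holomorphic modular form. If $\gamma$ is transversal, only positive definite indices occur in the Fourier expansion of $E|\gamma$. Moreover $\mathcal N(0)E|J_n$ is integral.
\end{lem}

\begin{proof}
For transversal $\gamma$, the local sections defining $E|\gamma$ at $q\mid N$ are supported in the big cell. So the $T$-th Fourier coefficient is a product of local integrals. By Shimura's computation [Sh3, Propositions 16.9 and 16.10], it is the product of the following factors:
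\begin{itemize}
\item[(i)] the confluent hypergeometric function $\xi(Y,T;\lambda+s,s)$;
\item[(ii)] integrals over compact sets at $q\mid N$, which are entire; for $\gamma=J_n$ and $s=0$ their product is zero or a unit;
\item[(iii)] $\mathcal N(s)^{-1}$;
\item[(iv)] Dirichlet $L$-functions of $\chi^2$ and of quadratic twists of $\chi$, which are entire; as $n$ is even, none occurs when $\det T\ne0$;
\item[(v)] finitely many polynomials over $\Z$ in $\chi(q)q^{-\kappa-2s}$, with $q\nmid N$.
\end{itemize}
We have $\lambda-(n+1)/2=r-1>0$. By [Sh2], the factor (i) is regular at $s=0$ and vanishes there unless $T>0$. For $T>0$ its value is
$$\prod_{i=0}^{n-1}\Gamma(\lambda-i/2)^{-1}(\det T)^{r-1}\exp(-2\pi\tr TY),$$
up to a root of unity and powers of $2$ and $\pi$. The gamma values are units since $p>w$. It remains to show that $(\det T)^{r-1}$ times the polynomial at $p$ lies in $\OO$.

This polynomial is obtained from the densities $A(U,T)$, for $U$ unimodular of large odd rank $2a+1$, as follows. One divides by $\prod_{i=0}^{n/2-1}(1-p^{2i-2a})$ and replaces $y=p^{n/2-a}$ by $\pm\chi(p)p^{1-r}$. Express $A(U,T)$ through the primitive densities of the integral overlattices of $T$ [Ki, \S5.6]. Suppose that an overlattice has index $p^\nu$, and that its reduction has a radical of dimension $d$. Counting isometric embeddings over $\F_p$ shows that it contributes
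$$y^{2\nu}\prod_{0\le i<[d/2]}(1-p^{2i}y^2),$$
times $1\pm p^{(d-1)/2}y$ if $d$ is odd. This lies in $\Z[y]$ and has degree $2\nu+d\le\nu_p(\det T)$. The assertion follows.
\end{proof}

\begin{prop}\label{siegel}
For every theta datum there is an integral cusp form $G\in\Sk_k(\G^{(n)})$ such that
$$\langle G,F\rangle=L^N(r,\chi)R(\lambda,\Phi)\prod_{j=w-n}^{w-2}L^N(j,f,\chi).$$
\end{prop}

\begin{proof}
{\it Step 1: choice of a lattice.} Regard $\Phi$ as a locally constant function on $\prod_{q|N}\Lambda_q$. The assertion is linear in $\Phi$. By compactness we may assume that, for $q=2$ and $q=\ell$, the support lies in as small a neighbourhood as we wish of $\Z_q^\times v_q$, for one vector $v_q$ satisfying (d) at $q$. We may also assume that $(-1)^{n/2}Q(v)\equiv1\bmod4$ on the support, since otherwise $R(s,\Phi)=0$.

If $v_q^\perp$ has Witt index at least $n/2-1$, it is the sum of hyperbolic planes and a multiple of the norm form of a quadratic algebra. After scaling by $1$ or $q$, it then contains an integral lattice whose discriminant is fundamental at $q$. Otherwise $q=\ell$, and after any scaling $v_q^\perp$ contains a lattice as in (F3). So there are a divisor $c$ of $2\ell$ and lattices $M_q\subset v_q^\perp$, integral for $cQ$, such that
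$$u_0=a_2(M_2)a_\ell(M_\ell)\in\OO^\times.$$
Here we use Lemma \ref{ell}. From now on, Gram matrices of lattices of rank $n$ are taken for $cQ$.

Define $\Lambda'\subset\Lambda\otimes\Q$ by $\Lambda'_q=M_q\perp\Z_qv_q$ for $q=2,\ell$, and $\Lambda'_q=\Lambda_q$ otherwise. Let $\Lambda^*$ be its dual for $(\ ,\ )$. For $q=2,\ell$, the vector $v_q$ is primitive in $\Lambda^*_q$, and $v^\perp\cap\Lambda_q'\cong M_q$ for $v$ near $v_q$. So $\Phi$, extended by zero, is supported in $\Lambda^*$. After enlarging $N$, it satisfies (c) on $\Lambda^*$.

Identify $\bigwedge^n\Lambda'$ with $\Lambda^*$, and put
$$\Theta(Z)=\sum_{X\in\Lambda'^n}\Phi(x_1\wedge\dots\wedge x_n)\,\e(\tr(cQ[X]Z)),$$
where $Q[X]$ is the Gram matrix of $X=(x_1,\dots,x_n)$. Replacing $X$ by $XD$ multiplies the coefficient by $\chi(\det D)$. After enlarging $N$ again, the Schwartz function defining $\Theta$ is therefore an eigenvector of each local group $\G_0^{(n)}(N)_q$ in the Weil representation. So $\Theta$ has weight $(n+1)/2$ for $\G_0^{(n)}(N)$, and its character is $\chi$ times an even quadratic character. By Poisson summation $\Theta|J_n$ is integral, since $\Lambda'_p$ is unimodular.

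Form $E$ with the character of $\Theta$, and put
$$G_0=\mathcal N(0)\Theta E,\qquad G=\sum_{\gamma\in\G_0^{(n)}(N)\backslash\G^{(n)}}G_0|_k\gamma.$$
The form $G_0$ has weight $k$ and trivial character, and $G_0|J_n$ is integral. By the $q$-expansion principle, $G$ is integral.

{\it Step 2: $G_0$ is a cusp form.} Whether the Siegel operator kills $G_0|\gamma$ depends only on the $n$-th column of $\gamma\in\G^{(n)}$. This column is a primitive vector $\binom xy$ with $x,y\in\Z^n$.

Suppose first that $y\equiv0\bmod q^{\nu_q(N)}$ for some $q\mid N$. Then we can choose $\gamma$ in $\G_0^{(n)}(N)_q$. The Schwartz function of $\Theta|\gamma$, like that of $\Theta$, is supported on tuples which are linearly independent over $\Q_q$. So only positive definite indices occur in $\Theta|\gamma$.

Otherwise write $y=dy_1$ with $y_1$ primitive, so that $\nu_q(d)<\nu_q(N)$ for all $q\mid N$. Choose an integral symmetric $B_1$ with $B_1y_1=x$, and put $B=d^{-1}B_1$. We can choose $\gamma$ whose first $n$ columns span the Lagrangian $\{\binom{By'}{y'}:y'\in\Q^n\}$. For $\delta\in\G_0^{(n)}(N)_q$ we have $C_\delta B+D_\delta\equiv D_\delta\bmod q$. So $\gamma$ is transversal, and only positive definite indices occur in $E|\gamma$.

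In both cases the Siegel operator kills $G_0|\gamma$. Hence $G_0$ and $G$ are cusp forms.

{\it Step 3: the inner product.} By unfolding, $\langle G,F\rangle\sim\mathcal N(0)\mathcal R(\lambda)$, where
$$\mathcal R(s)=\sum_M\Phi({\textstyle\bigwedge^n}M)\,c_F(M)(\det M)^{-s}$$
and $M$ runs over the sublattices of $\Lambda'$ of rank $n$. Indeed, the omitted factor is $\prod_{i=0}^{n-1}\Gamma(\lambda-i/2)$ times powers of $2$ and $\pi$.

Each $M$ has finite index in $M_v=v^\perp\cap\Lambda'$ for a primitive $v\in\Lambda^*$, unique up to sign, and $\bigwedge^nM$ is generated by $[M_v:M]v$. We have $\det M_v=C\,Q(v)$ with $C=c^n\det\Lambda'$. By (a), $C$ is a rational square and a unit outside $2\ell$.

Let $\Phi(v)\ne0$. For $q\nmid2\ell$, the reduction of $M_v$ is a hyperplane in a nondegenerate space, so its form has rank at least $n-1$. Hence (F2) gives
$$c_F(M_v)=u_0\,c_g(Q(v)).$$
Only indices $[M_v:M]$ prime to $N$ contribute. Applying Lemma \ref{local} and (F2) at every $q\nmid N$, we get
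$$\sum_{M\subset M_v}\frac{\chi([M_v:M])\,c_F(M)}{[M_v:M]^{2s}}=u_0Z(s)\sum_{a\ge1}\frac{\chi(a)\,c_g(a^2Q(v))}{a^{2s}},$$
where $Z(s)=\prod_{q\nmid N}Z_q(\chi(q)q^{-2s})$. Summing over $v$ gives
$$\mathcal R(s)=\tfrac12u_0C^{-s}Z(s)R(s,\Phi).$$
Since $2\lambda=w-1$, the formula for $Z_q$ shows that
$$\mathcal N(0)Z(\lambda)=L^N(r,\chi)\prod_{i=1}^{n-1}L^N(w-1-i,f,\chi).$$
Multiplying $G$ by a unit completes the proof.
\end{proof}

\section{Congruence between lifts and non-lifts}

Put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. As in [Ka2], define
$$\LL(k,f)=\frac{\Gamma(k)L(k,f)}{(2\pi\sqrt{-1})^k\Omega_f^-},$$
$$\LL(s,f,{\rm Ad})=\frac{\Gamma_\C(s)\Gamma_\C(s+w-1)L(s,f,{\rm Ad})}{\langle f,f\rangle}.$$
Here $L(s,f,{\rm Ad})$ has its centre at $s=1/2$. Put $\eta_f=\langle f,f\rangle/(\Omega_f^+\Omega_f^-)$ and
$$\mathcal D=\LL(k,f)\prod_{i=1}^{n/2-1}\bigl(\eta_f\,\LL(2i+1,f,{\rm Ad})\bigr)\prod_{i=1}^{n/2}\frac{B_{2i}}{2i}.$$
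By \eqref{cup}, $\eta_f\in\OO$. Also $B_{2i}/2i\in\OO$, since $2i\le n<p-1$. We use the period formula conjectured by Ikeda.

\begin{thm}[Katsurada and Kawamura {[KK]}]\label{period}
Up to a power of $2$, the ratio $\langle F,F\rangle/\langle g,g\rangle$ equals
$$\Gamma_\C(k)L(k,f)\prod_{i=1}^{n/2-1}\bigl(\langle f,f\rangle\,\LL(2i+1,f,{\rm Ad})\bigr)\prod_{i=1}^{n/2}\Gamma_\C(2i)\zeta(2i).$$
\end{thm}

Let $\LL_n'$ be the Hecke ring generated over $\Z$ by the operators $T(q)$ and $T_i(q^2)$ for all primes $q$, as in [Ka2]. Since $k\ge n+1$, it preserves integral cusp forms (see [Ka1]). Let $\Sk^\perp$ be the orthogonal complement of $I_n(\Sk^+)$ in $\Sk_k(\G^{(n)})$. For a Hecke eigenform $G$ with eigenvalues $\lambda_G(T)$, define the depth of its congruence with $F$ by
$$d(G)=\min_{T\in\LL_n'}\ord(\lambda_G(T)-\lambda_F(T)).$$
Part (1) below is a bound for the Ikeda ideal of [BK]. For sums of depths as in (2), see [BKK].

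\begin{thm}\label{main}
Let $k>n$ be positive even integers, and let $\PP$ be a prime ideal of residue characteristic $p>2k-n+1$.

{\rm(1)} If $T\in\LL_n'\otimes\OO$ annihilates $\Sk^\perp$, then $\ord\lambda_F(T)\ge\ord\mathcal D$.

{\rm(2)} Let $G_1,\dots,G_t$ represent the distinct systems of Hecke eigenvalues in $\Sk^\perp$. Then
$$\sum_{i=1}^td(G_i)\ge\ord\mathcal D.$$

{\rm(3)} If $\PP$ divides $\LL(k,f)\prod_{i=1}^{n/2-1}\LL(2i+1,f,{\rm Ad})$, then $\PP$ is a congruence prime of $I_n(g)$ with respect to $\Sk^\perp$. In particular Conjecture A holds.
\end{thm}

\begin{proof}
The forms $h\in\Sk^+$ with $I_n(h)$ integral make up a lattice. Choose $h$ in it with $\ord\langle h,g\rangle$ minimal. Propositions \ref{elliptic} and \ref{siegel} give an integral cusp form $G$ with
$$\ord\langle G,F\rangle\le\ord\bigl(\langle h,g\rangle\,\Omega_f^-(\Omega_f^+\Omega_f^-)^{n/2-1}\bigr).$$
Since $\Gamma_\C(2i)\zeta(2i)=|B_{2i}|/2i$, Theorem \ref{period} gives
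$$\langle F,F\rangle\sim\mathcal D\,\langle g,g\rangle\,\Omega_f^-(\Omega_f^+\Omega_f^-)^{n/2-1}.$$
Therefore
\begin{equation}\label{key}
\ord\frac{\langle G,F\rangle}{\langle F,F\rangle}\le\ord\frac{\langle h,g\rangle}{\langle g,g\rangle}-\ord\mathcal D.
\end{equation}

Let $T$ be as in (1). Then $G|T$ is an integral form in $I_n(\Sk^+)$, say $G|T=I_n(h_1)$. Lifts of distinct eigenforms are orthogonal, so
$$\lambda_F(T)\frac{\langle G,F\rangle}{\langle F,F\rangle}=\frac{\langle h_1,g\rangle}{\langle g,g\rangle}.$$
We have $\ord\langle h_1,g\rangle\ge\ord\langle h,g\rangle$ by the choice of $h$. Together with \eqref{key}, this proves (1).

For (2), choose $T_i\in\LL_n'$ attaining $d(G_i)$, and apply (1) to $T=\prod_i(T_i-\lambda_{G_i}(T_i))$. This operator annihilates $\Sk^\perp$, which has a basis of eigenforms.

Under the hypothesis of (3) we have $\ord\mathcal D>0$, because $\eta_f$ and the $B_{2i}/2i$ lie in $\OO$. By (2), some $d(G_i)$ is positive. Finally, $\PP\nmid(2k-1)!$ implies $p>2k-n+1$.
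\end{proof}

In the range of Conjecture A, no factor of $\mathcal D$ can cancel another.

\begin{cor}\label{each}
Let $p>2k$. Then $\PP$ is a congruence prime of $I_n(g)$ with respect to $\Sk^\perp$ as soon as it divides one of the numbers
$$\LL(k,f),\qquad\eta_f\,\LL(2i+1,f,{\rm Ad})\ \ (1\le i<n/2),\qquad B_{2i}\ \ (1\le i\le n/2).$$
\end{cor}

\begin{proof}
It suffices to show that all these numbers lie in $\OO$. Up to sign, $\LL(k,f)$ is the value of $\delta^-f/\Omega_f^-$ at $\{0,\infty\}$ and $z^{k-1}$. Since $2\le k\le w-2$, this value depends only on the class of the symbol, so it is integral.

Let $j=2i+1\le n-1$. By Zagier [Za, Theorem 2], $\langle f,f\rangle\LL(j,f,{\rm Ad})\sim\langle C,f\rangle$ for Cohen's cusp form $C$ of weight $w$ and level one. The Fourier coefficients of $C$ are $\Z$-linear combinations of $\zeta(1-2j)$ and values $L(1-j,\chi_\dd)$. These are integral since $p>2j+1$.

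Apply Lemma \ref{mult} in level one to the maximal ideal $\m$ of $f$. Since $f$ has nonzero reduction, the eigenvalue of $\Omega$ on $f$ is $\Omega_f^\varepsilon$ up to a unit. By \eqref{cup},
$$\langle C,f\rangle\sim[\Omega^{-1}\delta^\varepsilon C_\m,\ \Omega\,\delta^{-\varepsilon}f]\in\Omega_f^+\Omega_f^-\OO.$$
Hence $\eta_f\LL(j,f,{\rm Ad})\in\OO$.
\end{proof}

{\bf Example.} (1) The prime $691$ divides $B_{12}$. So, for even $n$ and $k$ with $12\le n<k\le344$, {\it every} Duke-Imamoglu-Ikeda lift $I_n(g)$ of weight $k$ has every prime ideal above $691$ as a congruence prime with respect to $\Sk^\perp$.

(2) Let $f$ have weight $22$. Then $41$ divides $\LL(14,f)$ [Ha]. So the lift of degree $6$ and weight $14$ is congruent to an eigenform in $\Sk^\perp$ modulo a prime above $41$. Here $k<2n+4$, and no other $L$-value has to be computed.

\bigskip
{\bf References}
\medskip

{\parindent0pt\parskip2pt

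[AK] A. N. Andrianov and V. L. Kalinin, On the analytic properties of standard zeta functions of Siegel modular forms, Math. USSR Sb. 35 (1979), 1--17.

[BKK] T. Berger, K. Klosin and K. Kramer, On higher congruences between automorphic forms, Math. Res. Lett. 21 (2014), 71--82.

[Bo] S. B\"ocherer, Ein Rationalit\"atssatz f\"ur formale Heckereihen zur Siegelschen Modulgruppe, Abh. Math. Sem. Univ. Hamburg 56 (1986), 35--47.

[Br] J. Brown, Saito-Kurokawa lifts and applications to the Bloch-Kato conjecture, Compos. Math. 143 (2007), 290--322.

[BK] J. Brown and R. Keaton, Congruence primes for Ikeda lifts and the Ikeda ideal, Pacific J. Math. 274 (2015), 27--52.

[CD] Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values, preprint, arXiv:2612.21606.

[DHI] K. Doi, H. Hida and H. Ishii, Discriminant of Hecke fields and twisted adjoint $L$-values for $GL(2)$, Invent. Math. 134 (1998), 547--577.

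[Du] N. Dummigan, Lifting puzzles and congruences of Ikeda and Ikeda-Miyawaki lifts, J. Math. Soc. Japan 69 (2017), 801--818.

[Ed] B. Edixhoven, The weight in Serre's conjectures on modular forms, Invent. Math. 109 (1992), 563--594.

[FC] G. Faltings and C.-L. Chai, Degeneration of abelian varieties, Springer, 1990.

[FJ] G. Faltings and B. W. Jordan, Crystalline cohomology and $GL(2,\Q)$, Israel J. Math. 90 (1995), 1--66.

[Ha] G. Harder, A congruence between a Siegel and an elliptic modular form, in: The 1-2-3 of modular forms, Springer, 2008, 247--262.

[Hi] H. Hida, Congruences of cusp forms and special values of their zeta functions, Invent. Math. 63 (1981), 225--261.

[Ik] T. Ikeda, On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$, Ann. of Math. 154 (2001), 641--681.

[Ka1] H. Katsurada, Congruence of Siegel modular forms and special values of their standard zeta functions, Math. Z. 259 (2008), 97--111.

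[Ka2] H. Katsurada, Congruence between Duke-Imamoglu-Ikeda lifts and non-Duke-Imamoglu-Ikeda lifts, arXiv:1101.3377.

[KK] H. Katsurada and H. Kawamura, Ikeda's conjecture on the period of the Duke-Imamoglu-Ikeda lift, Proc. London Math. Soc. 111 (2015), 445--483.

[Kz] N. M. Katz, A result on modular forms in characteristic $p$, Lecture Notes in Math. 601 (1977), 53--61.

[KM] K. Khuri-Makdisi, Moduli interpretation of Eisenstein series, Int. J. Number Theory 8 (2012), 715--748.

[KS] M. Kim and H.-S. Sun, Modular symbols and modular $L$-values with cyclotomic twists, preprint.

[Ki] Y. Kitaoka, Arithmetic of quadratic forms, Cambridge Univ. Press, 1993.

[Ko] W. Kohnen, Lifting modular forms of half-integral weight to Siegel modular forms of even genus, Math. Ann. 322 (2002), 787--809.

[KZ] W. Kohnen and D. Zagier, Values of $L$-series of modular forms at the center of the critical strip, Invent. Math. 64 (1981), 175--198.

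[Se] J.-P. Serre, Le probl\`eme des groupes de congruence pour $SL_2$, Ann. of Math. 92 (1970), 489--527.

[Sh1] G. Shimura, On modular forms of half integral weight, Ann. of Math. 97 (1973), 440--481.

[Sh2] G. Shimura, Confluent hypergeometric functions on tube domains, Math. Ann. 260 (1982), 269--302.

[Sh3] G. Shimura, Arithmeticity in the theory of automorphic forms, Amer. Math. Soc., 2000.

[Wa] L. C. Washington, The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension, Invent. Math. 49 (1978), 87--97.

[Za] D. Zagier, Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields, Lecture Notes in Math. 627 (1977), 105--169.

}
\end{document}
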